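\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\z}{\bar z}
\newcommand{\dbar}{\bar\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\Ts}{T_\tau}
\newcommand{\Tse}{T_{\tau,\epsilon}}
\newcommand{\Kse}{K_{\tau,\epsilon}}
\newcommand{\Zstp}{Z_{\tau p}}
\newcommand{\Zbstp}{\bar{Z}_{\tau p}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Order 0 OPF Operators]
{A Short Proof of $L^q$ Boundedness for One-Parameter Families of Operators in $\C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

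\maketitle

\begin{abstract}
We give a short proof of Raich's theorem that a one-parameter family (OPF) of operators of
order 0, associated to a subharmonic, nonharmonic polynomial $p$, is bounded on $L^q(\C)$,
$1<q<\infty$, uniformly in the parameter $\tau$ and the coefficients of $p$. The proof uses
neither the $T(1)$ theorem nor any estimate for oscillatory integrals. We obtain the $L^2$ bound
by cutting the kernel once and applying the spectral theorem. We then pass to $L^q$ with a
Calder\'on-Zygmund decomposition in which constants are replaced by parallel transport.
\end{abstract}

\section{Introduction.}\label{sec:intro}

The purpose of this note is to prove the $L^q$ estimate for order 0 OPF operators by elementary
means. If $p$ is a subharmonic, nonharmonic polynomial on $\C$, then the $\dbar$-problem in
$L^2(\C,e^{-2\tau p})$ leads to the differential operators
\[
\Zbstp=\frac{\p}{\p\z}+\tau\frac{\p p}{\p\z},\qquad
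\Zstp=\frac{\p}{\p z}-\tau\frac{\p p}{\p z}
\]
on unweighted $L^2(\C)$. For $\tau=1$, Christ \cite{Christ91} estimates the Green operator of
$-\Zbstp\Zstp$ and shows that its second derivatives in $\Zstp$ and $\Zbstp$ are bounded on $L^q$.
Raich \cite{Rai06} introduces OPF operators to describe such kernels uniformly in $\tau$, in analogy
with the nonisotropic smoothing (NIS) operators of Nagel et al.\ \cite{NaRoStWa89}. He applies them
to the associated heat equation in \cite{Rai06h}.

\subsection{The earlier proof.}
The kernel of an order 0 OPF operator oscillates, and its ordinary derivatives do not satisfy uniform
Calder\'on-Zygmund estimates. Raich removes a polynomial phase from the kernel and verifies that the
$T(1)$ theorem of David and Journ\'e \cite{DaJo84} applies to what remains. He then restores the phase
with the theorem of Ricci and Stein \cite{RiSt87} on oscillatory singular integrals.

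We leave the phase in place and need neither theorem. The reason is that the cancellation condition
for an OPF operator controls a derivative of the image of a bump function, and not just its size.
Consequently, cutting the kernel at distance $r$ from the diagonal writes the operator as a part which
is small on regular functions plus a part which preserves regularity (Lemma \ref{lem:split}). One choice
of $r$ then gives geometric decay between the dyadic spectral subspaces of a magnetic Schr\"odinger
operator. Beyond calculus, we use only the spectral theorem, the Calder\'on-Zygmund selection of
squares, and Marcinkiewicz interpolation.

\subsection{Connection with other work.}
Our $L^2$ argument is closest to the treatment of operators with $T(1)=0$ by Lemari\'e \cite{Le85} and
Meyer. There, one subtracts the value of the function near the diagonal to prove continuity on Besov and
Sobolev spaces, and $L^2$ continuity follows by duality and interpolation. Fabes, Mitrea, and Mitrea
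\cite{FaMiMi99} give a related argument based on Krein's lemma. The phase $U$ of Section \ref{sec:U} and
its relation to magnetic flux are standard. Nielsen, Peluso, and Thorn \cite{NiPeTh26} use them to
compare magnetic and ordinary pseudodifferential operators on $L^q$ when the field and its derivatives
are bounded. Functions with a twisted mean value of zero appear, for a constant field, in the work of
Mauceri, Picardello, and Ricci \cite{MaPiRi81}, and Ben Ali \cite{BenAli} adapts a Calder\'on-Zygmund
decomposition to a variable field by changes of gauge. Our weight $V$ is the reciprocal of the
length $\mu(z,1/|\tau|)$ in \cite{Rai06}; see also Shen \cite{Shen96}.

\section{Main Result.}\label{sec:results}

\begin{Theorem}[{Raich \cite[Theorem 2.1]{Rai06}}]\label{thm:main}
Let $\Ts$, $\tau\neq0$, be an OPF operator of order 0 with respect to $p$, and let $1<q<\infty$. Then $\Ts$ and
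$\Ts^*$ extend to bounded operators on $L^q(\C)$. Their norms are bounded in terms of $q$, $\deg p$, and
the constants $C_0$, $N$ in \eqref{eq:size} and \eqref{eq:cancel}. In particular, the bound is independent of
$\tau$ and of the coefficients of $p$.
\end{Theorem}

The paper \cite{Rai06} also contains a separate theorem relating OPF operators to NIS operators.
We neither use nor reprove that result.

\section{Notation and Definitions.}\label{sec:notation}

\subsection{Notation for operators on $\C$.}
Fix $\tau\neq0$ and identify $z=x+iy$ with $(x,y)\in\R^2$. We write $D(z,r)$ for the open disc,
$(\cdot\,,\cdot)$ for the inner product of $L^2(\C)$, and $\zeta=w-z$. Let
\[
X=(X_1,X_2)=\big(\Zstp+\Zbstp,\ i(\Zstp-\Zbstp)\big)=\nabla+iA,\qquad A=\tau(p_y,-p_x).
\]
Products $X^I$ of $X_1,X_2$ are linear combinations of products of $\Zstp,\Zbstp$ of the same length,
and conversely. Set
\[
a_{jk}^z=\frac1{j!k!}\frac{\p^{j+k}p}{\p z^j\p\z^k}(z),\qquad
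\lambda(z,r)=\sum_{j,k\geq1}|\tau a_{jk}^z|\,r^{j+k},\qquad
V(z)=\max_{j,k\geq1}|\tau a_{jk}^z|^{1/(j+k)}.
\]
Thus $\lambda=|\tau|\Lambda$ in the notation of \cite{Rai06}. The notation $a\les b$ means $a\leq Cb$, where
$C$ depends only on $\deg p$ and the constants $C_0$, $N$ below. Comparing $\lambda$ with its terms gives
\begin{equation}\label{eq:lambda}
rV(z)\leq 1+\lambda(z,r),\qquad
\frac{\lambda(z,r)}{1+\lambda(z,r)}\les\min\{1,r^2V(z)^2\}.
\end{equation}
The function $V$ is continuous. Since $p$ is not harmonic, some $a_{jk}^z$ with $j,k\geq1$ is not identically zero,
and one with $j+k$ maximal is constant. Hence $\inf V>0$. We use this fact only qualitatively.

\subsection{The conditions on an OPF operator.}
An OPF operator $\Ts$ of order 0 is the limit, as $\ep\to0$, of integral operators $\Tse$ whose kernels
$\Kse(z,w)$ are smooth in $(z,w,\tau)$ and satisfy conditions (c)--(f) of \cite[Section 3.2]{Rai06} uniformly in
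$\ep$. We need only the following part of these conditions. There are constants $C_0$ and $N$, independent of
$\tau$ and $\ep$, such that for $K=\Kse$ and $\ell=0,1$:
\begin{itemize}
\item Size (condition (c) with $k=0,1$). For $z\neq w$,
\begin{equation}\label{eq:size}
|X_z^\ell K(z,w)|\leq \frac{C_0}{|\zeta|^{2+\ell}\,\big(1+\lambda(z,|\zeta|)\big)}.
\end{equation}
\item Cancellation (condition (d) with $k=0$). For $\vp\in C_c^\infty(D(z,r))$,
\begin{equation}\label{eq:cancel}
\Big|\int_\C X_z^\ell K(z,w)\vp(w)\,dw\Big|\leq C_0\,r^{-\ell}\sum_{|I|\leq N}r^{|I|}\|X^I\vp\|_\infty.
\end{equation}
\item Adjoint (condition (f)). Both estimates also hold for $K^*(z,w)=\overline{K(w,z)}$.
\end{itemize}
By \eqref{eq:lambda}, the size condition implies
\begin{equation}\label{eq:Vsize}
V(z)\,|X_z^\ell K(z,w)|\les|\zeta|^{-3-\ell},\qquad \ell=0,1.
\end{equation}

\begin{Remark}\label{rem:limit}
In \cite{Rai06}, the limit $\Tse\to\Ts$ is taken in the sense of distributions in $z$ and $\tau$ together.
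For $\vp,\psi\in C^\infty_c(\C)$, the functions $h_\ep(\tau)=(\Tse\vp,\psi)$ then converge at every $\tau\neq0$.
Indeed, $\p_\tau=M_{\tau p}+iP(w,z)$, where $M_{\tau p}$ is one of the operators allowed in condition (d)
and $P$ is a polynomial vanishing on the diagonal. Condition (d) bounds $h_\ep$ and the contribution of
$M_{\tau p}$ to $h_\ep'$. The remaining contribution is bounded because $P\Kse=O(|\zeta|^{-1})$ on compact sets.
So the $h_\ep$ are bounded and equicontinuous on compact subsets of $\R\setminus\{0\}$, and they converge
locally uniformly. We identify $(\Ts\vp,\psi)$ with this continuous limit.
\end{Remark}

\section{Properties of $U(w,z)$.}\label{sec:U}

Parallel transport for $X$ along the segment from $z$ to $w$ is multiplication by
\[
U(w,z)=e^{-i\theta(w,z)},\qquad \theta(w,z)=\int_0^1A(z+s\zeta)\cdot\zeta\,ds.
\]
Note that $|U|=1$. The derivatives of $U$ involve the magnetic field $B=\p_xA_2-\p_yA_1=-\tau\triangle p$,
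whose Taylor expansion is
\begin{equation}\label{eq:B}
B(z+\zeta)=-4\sum_{j,k\geq1}jk\,\tau a_{jk}^z\,\zeta^{j-1}\bar\zeta^{k-1}.
\end{equation}

\begin{Proposition}\label{prop:U}
For $f\in C^1(\C)$,
\begin{equation}\label{eq:mvt}
|f(w)-U(w,z)f(z)|\leq|\zeta|\int_0^1|Xf(z+s\zeta)|\,ds.
\end{equation}
Also, $X_wU=-i\alpha U$ and $\nabla_zU=i(A(z)-\beta)U$, where, with $\zeta^\perp=(\zeta_2,-\zeta_1)$,
\[
\alpha=\zeta^\perp\int_0^1sB(z+s\zeta)\,ds,\qquad \beta=\zeta^\perp\int_0^1(1-s)B(z+s\zeta)\,ds.
\]
\end{Proposition}

\begin{proof}
The derivative in $s$ of $e^{i\theta(z+s\zeta,z)}f(z+s\zeta)$ is
$e^{i\theta(z+s\zeta,z)}\,\zeta\cdot Xf(z+s\zeta)$, which gives \eqref{eq:mvt}.
Next, let $z$ and $w$ move with velocities $\dot z$ and $\dot w$, and put $v(s)=(1-s)\dot z+s\dot w$.
With $A$ and $B$ evaluated at $z+s\zeta$ inside the integrals, integration by parts in the term $A\cdot v'$ gives
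\[
\dot\theta=\int_0^1\Big(\big((v\cdot\nabla)A\big)\cdot\zeta+A\cdot v'\Big)ds
=A(w)\cdot\dot w-A(z)\cdot\dot z+\int_0^1B\,v\cdot\zeta^\perp\,ds.
\]
Thus $\nabla_w\theta=A(w)+\alpha$ and $\nabla_z\theta=-A(z)+\beta$.
\end{proof}

\section{$L^q$ boundedness of order 0 operators.}\label{sec:Lq}

Fix $\ep$ as well as $\tau$, and write $T=\Tse$ and $K=\Kse$. Since the hypotheses are symmetric,
everything we prove for $T$ holds for $T^*$. Choose $\chi\in C^\infty_c(D(0,1))$ with $0\leq\chi\leq1$ and
$\chi=1$ on $D(0,\frac12)$. We use \eqref{eq:cancel} only to estimate the function
\[
m_r(z)=\int_\C K(z,w)U(w,z)\chi(\zeta/r)\,dw,\qquad r>0.
\]

\begin{Lemma}\label{lem:m}
We have $|m_r|\les1$ and $|\nabla m_r|\les r^{-1}+V$.
\end{Lemma}

\begin{proof}
Fix $z$, write $V=V(z)$, and let $I_\ell(r)=\int X_z^\ell K(z,w)U(w,z)\chi(\zeta/r)\,dw$. We claim that
\begin{equation}\label{eq:I}
|I_\ell(r)|\les(r^{-1}+V)^\ell,\qquad\ell=0,1.
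\end{equation}
Suppose first that $r\leq1/V$, and put $\xi=\zeta/r$. Then $|\tau a_{jk}^z|r^{j+k}\leq1$ for $j,k\geq 1$, so by \eqref{eq:B},
$r\alpha$ is a polynomial in $\xi$ of bounded degree with coefficients $\les1$. Iterating the identity
$rX_w\big(Uh(\xi)\big)=U\,(\nabla_\xi-ir\alpha)h$ shows that $r^{|I|}|X_w^I(U\chi(\xi))|\les1$ for $|I|\leq N$.
Hence \eqref{eq:I} follows from \eqref{eq:cancel}. If $r>1/V$, then \eqref{eq:Vsize} gives
\[
|I_\ell(r)-I_\ell(1/V)|\les V^{-1}\int_{|\zeta|\geq1/(2V)}|\zeta|^{-3-\ell}\,d\zeta\les V^\ell,
\]
and the claim follows from the first case.

Now $m_r(z)=I_0(r)$, and by Proposition \ref{prop:U},
\[
\nabla m_r(z)=I_1(r)-\int_\C KU\,\Big(r^{-1}(\nabla\chi)(\zeta/r)+i\beta\chi(\zeta/r)\Big)\,dw.
\]
The term with $\nabla\chi$ is supported where $r/2\leq|\zeta|\leq r$, so it is $\les r^{-1}$ by \eqref{eq:size}.
By \eqref{eq:B}, $|\beta|\les\lambda(z,|\zeta|)/|\zeta|$. Therefore \eqref{eq:size} and \eqref{eq:lambda} yield
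\[
\int_\C|K\beta|\,dw\les\int_\C|\zeta|^{-3}\min\{1,|\zeta|^2V^2\}\,d\zeta=4\pi V.\qedhere
\]
\end{proof}

Let $\HH$ be the space of $f\in L^2(\C)$ for which
\[
\|f\|_\HH^2=\|Xf\|_2^2+\|Vf\|_2^2<\infty.
\]
Since $\inf V>0$, it is a Hilbert space continuously embedded in $L^2(\C)$. Since $A$ and $V$ are locally bounded,
cutting off and mollifying shows that $C^\infty_c(\C)$ is dense in $\HH$.

\begin{Lemma}\label{lem:split}
The operator $T$ extends continuously from $\HH$ to $L^2(\C)$. For each $r>0$, we can write $T=R_r+G_r$, where
\[
\|R_rf\|_2\les r\|f\|_\HH,\qquad \|G_rf\|_\HH\les r^{-1}\|f\|_2+\|f\|_\HH,\qquad f\in\HH.
\]
\end{Lemma}

\begin{proof}
By density, it suffices to treat $f\in C^\infty_c(\C)$. We have $Tf=R_rf+F_rf+m_rf$, where
\begin{align*}
R_rf(z)&=\int_\C K(z,w)\chi(\zeta/r)\big(f(w)-U(w,z)f(z)\big)\,dw,\\
F_rf(z)&=\int_\C K(z,w)\big(1-\chi(\zeta/r)\big)f(w)\,dw.
\end{align*}
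Set $G_rf=F_rf+m_rf$. From \eqref{eq:size}, \eqref{eq:Vsize}, \eqref{eq:mvt}, and Lemma \ref{lem:m},
\begin{align*}
|R_rf(z)|&\les\int_{|\zeta|\leq r}\int_0^1|\zeta|^{-1}|Xf(z+s\zeta)|\,ds\,d\zeta,\\
|XF_rf(z)|+|VF_rf(z)|&\les\int_{|\zeta|\geq r/2}|\zeta|^{-3}|f(z+\zeta)|\,d\zeta,\\
|X(m_rf)|+|Vm_rf|&\les|Xf|+(r^{-1}+V)|f|.
\end{align*}
Take $L^2$ norms in $z$ and apply Minkowski's inequality.
\end{proof}

\begin{Lemma}\label{lem:L2}
For $f\in\HH$, $\|Tf\|_2\les\|f\|_2$.
\end{Lemma}

\begin{proof}
The quadratic form $\|f\|_\HH^2$ is closed, densely defined, and bounded below by a positive multiple of $\|f\|_2^2$.
Hence there is a positive, invertible, self-adjoint operator $S$ on $L^2(\C)$, with domain $\HH$, such that
$\|Sf\|_2=\|f\|_\HH$ \cite[Section VI.2]{Kato}. It is the square root of $X^*X+V^2$.
For $f,g\in\HH$ and $j\in\mathbb Z$, let $f_j=\mathbf 1_{[2^j,2^{j+1})}(S)f$, and define $g_j$ likewise.
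The series $f=\sum f_j$ and $g=\sum g_j$ are orthogonal in $L^2(\C)$ and converge in $\HH$.

Suppose that $k\leq j$. Since $\|f_k\|_\HH\leq2^{k+1}\|f_k\|_2$ and $\|S^{-1}g_j\|_2\leq2^{-j}\|g_j\|_2$,
Lemma \ref{lem:split} gives
\begin{align*}
|(Tf_k,g_j)|&\leq|(R_rf_k,g_j)|+|(SG_rf_k,S^{-1}g_j)|\\
&\les\big(r2^k+r^{-1}2^{-j}+2^{k-j}\big)\|f_k\|_2\|g_j\|_2.
\end{align*}
Choosing $r=2^{-(j+k)/2}$, we obtain
\[
|(Tf_k,g_j)|\les2^{-|j-k|/2}\|f_k\|_2\|g_j\|_2.
\]
The identity $(Tf,g)=(f,T^*g)$ extends from $C^\infty_c(\C)$ to $\HH$ by continuity, so the argument for $T^*$
gives the same bound when $k>j$. Summing over $j$ and $k$ with the Cauchy-Schwarz inequality shows that
$|(Tf,g)|\les\|f\|_2\|g\|_2$.
\end{proof}

Thus $T$ extends to $L^2(\C)$. Since $K$ is smooth, the extension is still given by integration against $K$
on functions of compact support.

\begin{Lemma}\label{lem:weak}
If $f\in L^2(\C)$ has compact support and $t>0$, then $|\{|Tf|>2t\}|\les t^{-1}\|f\|_1$.
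\end{Lemma}

\begin{proof}
Let $\{Q\}$ be the maximal dyadic squares on which the average of $|f|$ exceeds $t$. These averages are at most
$4t$, $\sum|Q|\leq t^{-1}\|f\|_1$, and $|f|\leq t$ almost everywhere off $\bigcup Q$. Let $z_Q$ and $d_Q$ be the
center and diameter of $Q$, and set
\[
u_Q=U(\cdot\,,z_Q)\mathbf 1_Q,\qquad b_Q=f\mathbf 1_Q-\frac{(f,u_Q)}{|Q|}\,u_Q,\qquad g=f-\sum_Qb_Q.
\]
The sum converges in $L^2(\C)$. Since $|u_Q|=\mathbf 1_Q$, we have $(b_Q,u_Q)=0$, $\sum\|b_Q\|_1\leq2\|f\|_1$,
$|g|\leq4t$, and $\|g\|_1\leq\|f\|_1$. In particular,
\[
Tb_Q(z)=\int_Q\Big(K(z,w)-K(z,z_Q)\overline{U(w,z_Q)}\Big)b_Q(w)\,dw.
\]
The conjugate of the expression in parentheses is $K^*(w,z)-U(w,z_Q)K^*(z_Q,z)$. By \eqref{eq:mvt} and the size
condition for $K^*$, its modulus is $\les d_Q|z-z_Q|^{-3}$ when $z\notin D(z_Q,d_Q)$. It follows that
$\int_{\C\setminus D(z_Q,d_Q)}|Tb_Q|\les\|b_Q\|_1$. By Chebyshev's inequality and Lemma \ref{lem:L2},
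\[
|\{|Tf|>2t\}|\les t^{-2}\|g\|_2^2+\sum_Q|D(z_Q,d_Q)|+t^{-1}\sum_Q\|b_Q\|_1\les t^{-1}\|f\|_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:L2}, Lemma \ref{lem:weak}, and the Marcinkiewicz interpolation theorem \cite[Chapter I]{St70},
$T$ and $T^*$ are bounded on $L^q(\C)$ for $1<q\leq2$. Duality covers $2<q<\infty$. Thus, for $1/q+1/q'=1$,
\[
|(\Tse\vp,\psi)|\leq C\|\vp\|_q\|\psi\|_{q'},\qquad\vp,\psi\in C^\infty_c(\C),
\]
where $C$ depends only on $q$, $\deg p$, $C_0$, and $N$. Letting $\ep\to0$ (Remark \ref{rem:limit}) gives the same
estimate for $\Ts$. The estimate for $\Ts^*$ follows by interchanging $q$ and $q'$.
\end{proof}

\renewcommand{\refname}{References.}
\end{document}
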